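\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title[Power-law coarsening at zero temperature]{Power-law coarsening for zero-temperature stochastic Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast domains grow in zero-temperature stochastic Ising models started from independent spins. On $\Z^2$, when a tied spin is allowed to flip only at a corner of a domain wall, we prove that the density of domain walls decays at least as a power of time, for every initial density. For the usual rule, in which every tied spin may flip, we prove that the time-averaged flip rate on $\Z^2$ decays as a power of time. We also prove that from the symmetric start, in every dimension, the density of walls cannot decay with an exponent larger than the Lifshitz--Allen--Cahn value $1/2$.
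\end{abstract}

\maketitle

\section{Introduction}

In the zero-temperature stochastic Ising model on $\Z^d$, the initial spins are independent and equal $+1$ with probability $p\in(0,1)$. A spin flips at rate $1$ if this lowers the number of disagreeing pairs of neighbours, at rate $1/2$ if this number is unchanged (a \emph{tie}), and never otherwise. This is the basic lattice model of domain coarsening.

The central quantity of coarsening theory is the density $\rho(t)$ of domain walls, that is, the probability that two neighbouring spins disagree at time $t$. Its inverse measures the size of the domains. For $d=2$ and $p=1/2$, the Lifshitz--Allen--Cahn law predicts that $\rho(t)$ is of order $t^{-1/2}$ (see \cite{Bray}).

For $d=1$ the walls are annihilating random walks and the law is classical. For $d=2$ and $p=1/2$ the literature is qualitative. Nanda, Newman and Stein \cite{NNS} proved that every spin flips infinitely often, so that the model is of type $\I$ in the classification of \cite{GNS}. De Santis and Lelli \cite{DSL} extended this to a class of planar quasi-transitive graphs, and one-dimensional graphs are treated in \cite{DS}. The closest work to ours is that of Camia, De Santis and Newman \cite{CDN}. They showed that the density of corners of the walls tends to zero, and that a fixed square is monochromatic with probability at least $1/2-o(1)$. They conjectured that $\rho(t)\to0$, and recalled the expected rate $t^{-1/2}$. The difficulty is that configurations made of parallel stripes are absorbing and have a positive density of walls.

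Rates are known in other situations. The Lifshitz law for a single droplet is proved in \cite{CSS,LST}. Rapid ordering from a sufficiently biased start is proved in \cite{FSS}, and at positive temperature in \cite{GS}. We know of no earlier power-law upper bound on $\rho(t)$ for a nearest-neighbour Ising dynamics in the plane at $p=1/2$.

On $\Z^2$ there are two kinds of tie. We speak of a \emph{corner} if one horizontal and one vertical neighbour disagree with the spin, and of a \emph{neck} if two opposite neighbours do. We let necks flip at rate $\gamma\in[0,1/2]$. The \emph{usual dynamics} is $\gamma=1/2$, and we call $\gamma=0$ the \emph{corner dynamics}. Both are attractive, and both are zero-temperature limits of reversible dynamics for the nearest-neighbour Ising model. Flips that split an interface are suppressed in a similar way in \cite{Spohn,CSS}. In the corner dynamics, however, domains can still merge and split through diagonal contacts, and all striped configurations are absorbing.

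Our main result (Theorem \ref{t:main}) is that for the corner dynamics
\[
\rho(t)\le Ct^{-\alpha}\qquad\text{for all } t\ge1 \text{ and all } p,
\]
with absolute constants $C$ and $\alpha>0$. Thus a square whose side is a power of $t$ is monochromatic with high probability. Two further results hold for every $\gamma$, and so for the usual dynamics. Theorem \ref{t:lower} gives one side of the Lifshitz--Allen--Cahn law with the predicted exponent: for $p=1/2$ and every $d$, we have $\rho(t)\ge c_0t^{-1/2}(\log t)^{-3/2}$ for some $t$ in every late interval $[T,T^2]$. Theorem \ref{t:flips} says that on $\Z^2$ a spin flips on average at most $T^{54/55+o(1)}$ times before time $T$.

These results fall short of the full law in two respects. The exponent $\alpha$ is very small. Moreover, for the usual dynamics we obtain the upper bound on $\rho(t)$ only under an unproved hypothesis on neck flips (Remark \ref{r:necks}).

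We now describe the strategy. The entropy produced per site before time $t$ is $O(\log t)$. Hence at most times the walls are close to local equilibrium. Rough walls in equilibrium need room to fluctuate, so corners are polynomially rare. The current of the walls is then small, and this has two consequences. By time $t$ walls have moved a distance much smaller than $\sqrt t$, while the density of horizontal walls is almost constant along horizontal segments much longer than $\sqrt t$. We use this gap repeatedly. From the configuration at one early time we build, by local operations, two fields that dominate the horizontal and the vertical walls at a much later time. The two fields have almost disjoint supports, so by symmetry the first is small with probability at least about $1/2$. A horizontal wall at the late time requires it to be large at many independent places, which is unlikely.

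The entropy estimate follows Holley \cite{Holley} and Guo, Papanicolaou and Varadhan \cite{GPV}. Bounding a current by the square root of the flip rate times the entropy production is the idea behind the speed limit of \cite{SFS}. The proof of Theorem \ref{t:lower} is modelled on Kohn and Otto \cite{KO}. Lemmas \ref{l:caps} and \ref{l:turns} are quantitative versions of arguments in \cite{GNS,CDN}, and inequality \eqref{e:divcurl} is an elementary case of compensated compactness \cite{Murat}.

Section \ref{s:prelim} contains the definition of the model, the entropy estimate, Theorem \ref{t:lower} and some geometry of walls. In Section \ref{s:main} we prove Theorems \ref{t:flips} and \ref{t:main}. In Section \ref{s:concl} we derive a quantitative form of type $\I$ behaviour and discuss what remains open.

\section{Preliminaries}\label{s:prelim}

Subsections \ref{ss:model} and \ref{ss:entropy} apply in every dimension, while Subsection \ref{ss:geom} concerns the plane. The letter $C$ denotes constants that depend only on $d$ and may change from line to line.

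\subsection{The model}\label{ss:model}
Let $\sigma\in\{-1,+1\}^{\Z^d}$. A \emph{wall} is an edge whose endpoints have opposite spins, and $w_x=w_x(\sigma)$ is the number of walls at the site $x$. We write $\sigma^x$ for $\sigma$ with the spin at $x$ flipped, and $A^x=\{\sigma^x:\sigma\in A\}$. The process $(\sigma_t)_{t\ge0}$ starts from the Bernoulli product measure of density $p\in(0,1)$ and has flip rates
\[
c(x,\sigma)=\begin{cases}0&\text{if }w_x<d,\\ 1/2&\text{if }w_x=d,\\ 1&\text{if }w_x>d,\end{cases}
\]
except that for $d=2$ the rate at a neck is $\gamma\in[0,1/2]$. If $x$ is a tie in $\sigma$, then it is a tie in $\sigma^x$, of the same kind when $d=2$. In particular $c(x,\sigma^x)=c(x,\sigma)$ at ties.

The law $\mu_t$ of $\sigma_t$ is invariant under all symmetries of the lattice. It gives positive mass to every cylinder. We set
\[
\rho(t)=\mP\bigl(\sigma_t(0)\ne\sigma_t(e_1)\bigr),\qquad a(t)=\mE\, c(0,\sigma_t),\qquad D(t)=\mP\bigl(w_0(\sigma_t)>d\bigr).
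\]
Since $c(0,\cdot)\le w_0/d$, we have $D\le a\le2\rho$. The number $\calN_T$ of flips at the origin before time $T$ has mean $\int_0^Ta(t)\,dt$.

We construct the process from independent rate-one Poisson clocks and independent uniform variables (see \cite{Liggett}). Let $\sigma_t^{(r)}(x)$ be the spin at $x$ obtained when only the clocks at graph distance less than $r$ from $x$ are used. It depends only on the randomness within distance $r$ of $x$. It can differ from $\sigma_t(x)$ only if $r$ clocks ring in order, before time $t$, along a path ending at $x$. Hence
\begin{equation}\label{e:local}
\mP\bigl(\sigma_t^{(r)}(x)\ne\sigma_t(x)\bigr)\le\frac{(2dt)^r}{r!}\le e^{-r}\qquad\text{for integers } r\ge15dt.
\end{equation}

\subsection{Energy and entropy}\label{ss:entropy}
When the time is fixed we omit it from the notation. Let $\Lambda$ be a finite set containing $x$ and its neighbours. For $\eta\in\{-1,+1\}^\Lambda$, let $\mu(\eta)$ be the mass of the corresponding cylinder, and put
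\[
\calE_{x,\Lambda}=\sum_{\eta:\,w_x(\eta)=d}c(x,\eta)\Bigl(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^x)}\Bigr)^2\le1 .
\]
The inequality $(\sqrt{\sum u_i}-\sqrt{\sum v_i})^2\le\sum(\sqrt{u_i}-\sqrt{v_i})^2$ shows that $\calE_{x,\Lambda}$ increases with $\Lambda$. Its supremum $\calE=\calE(t)$ does not depend on $x$. We define
\[
\delta(t)=\calE(t)+D(t)\le2 .
\]
The same inequality shows that, if the $A_i$ are disjoint local events on which $x$ is a tie with rate $\lambda$, then
\begin{equation}\label{e:transfer}
\lambda\sum_i\Bigl(\sqrt{\mu(A_i)}-\sqrt{\mu(A_i^x)}\Bigr)^2\le\calE .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
\sum_{\eta:\,w_x(\eta)=d}c(x,\eta)\,|\mu(\eta)-\mu(\eta^x)|\le2\sqrt{a\calE}.
\end{equation}

\begin{lemma}\label{l:entropy}
The function $\rho$ is non-increasing. For $0\le s<t$ and $t\ge2$,
\[
\int_s^t\delta(u)\,du\le C\Bigl(\rho(s)\log t+\frac1t\Bigr).
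\]
\end{lemma}

\begin{proof}
A flip at $x$ changes the number of walls by $2d-2w_x$. By translation invariance, as in \cite{NNS},
\[
d\cdot\rho'(u)=-2\,\mE\bigl[c(0,\sigma_u)(w_0(\sigma_u)-d)\bigr]\le-2D(u).
\]
Thus $\rho$ is non-increasing and $\int_s^tD\le d\rho(s)/2$.

Let $\Lambda$ be a cube of side $L$ and let $S(u)=-\sum_\eta\mu_u(\eta)\log\mu_u(\eta)$ be the entropy of the spins in $\Lambda$. Put $J_x(\eta)=\mE[c(x,\sigma_u);\,\sigma_u|_\Lambda=\eta]$, so that $0\le J_x\le\mu_u$. The forward equation gives
\[
S'(u)=\sum_{x\in\Lambda}\sum_\eta J_x(\eta)\log\frac{\mu_u(\eta)}{\mu_u(\eta^x)} .
\]
Fix $x$ and restrict the inner sum to a set of $\eta$ on which $J_x$ has total mass $m$. Since $\mu_u\ge J_x$, the log-sum inequality bounds the restricted sum below by $m\log m$. Hence a site with a neighbour outside $\Lambda$ contributes at least $-1$. For any other site, the terms with $w_x>d$ contribute at least $D\log D$, and the ties contribute
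\[
\frac12\sum_{\eta:\,w_x=d}c(x,\eta)\bigl(\mu_u(\eta)-\mu_u(\eta^x)\bigr)\log\frac{\mu_u(\eta)}{\mu_u(\eta^x)}\ge2\calE_{x,\Lambda}(u).
\]
Here we used $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$.

The spins in $\Lambda$ are determined by those on one face together with the walls among the edges perpendicular to it. By subadditivity of entropy,
\[
S(t)-S(s)\le S(t)\le L^d\Bigl(\rho(t)\log\frac1{\rho(t)}+\rho(t)\Bigr)+L^{d-1}\log2 .
\]
For a fixed box $\Delta$ we have $\calE_{x,\Lambda}\ge\calE_{0,\Delta}$ whenever $x+\Delta\subset\Lambda$. We divide by $L^d$, let $L\to\infty$, and then let $\Delta\uparrow\Z^d$. This yields
\[
2\int_s^t\calE\le\rho(t)\log\frac1{\rho(t)}+\rho(t)+\int_s^tD\log\frac1D .
\]
The lemma follows from $y\log(1/y)\le2y\log t+t^{-2}$.
\end{proof}

The next lemma says that building correlations requires both flips and dissipation.

\begin{lemma}\label{l:speed}
Let $p=1/2$ and $T\ge1$. Then $\rho(T)>1/(132dT)$. If $\rho(T')\le1/(132dT)$, then
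\[
\int_T^{T'}\sqrt{a(t)\delta(t)}\,dt\ge\frac1{32}.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil15dT\rceil$, $R=2r+1\le33dT$ and $F(\sigma)=\sigma(0)\sigma(Re_1)$. The variables $\sigma_T^{(r)}(0)$ and $\sigma_T^{(r)}(Re_1)$ are independent and centred, so \eqref{e:local} gives $\mu_T(F)\le1/4$. On the other hand, $\mu_t(F)\ge1-2R\rho(t)$ for all $t$. This proves the first claim, and shows that $T'>T$ and $\mu_{T'}(F)\ge1/2$.

The function $F$ changes sign under a flip at $0$ or at $Re_1$. We pair $\eta$ with $\eta^x$ at ties and use \eqref{e:CS}, obtaining
\[
\Bigl|\frac{d}{dt}\mu_t(F)\Bigr|\le2\sum_{x\in\{0,Re_1\}}\bigl|\mu_t\bigl(c(x,\cdot)F\bigr)\bigr|\le4\bigl(\sqrt{a\calE}+D\bigr)\le8\sqrt{a\delta}.
\]
Integration over $[T,T']$ gives the second claim.
\end{proof}

\begin{theorem}\label{t:lower}
Let $d\ge1$ and $p=1/2$, with any $\gamma\in[0,1/2]$ if $d=2$. There is $c_0=c_0(d)>0$ such that, for every sufficiently large $T$, some $t\in[T,T^2]$ satisfies
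\[
\rho(t)\ge c_0\,t^{-1/2}(\log t)^{-3/2}.
\]
\end{theorem}

\begin{proof}
Suppose that the reverse inequality holds throughout $[T,T^2]$, with $c_0\le1$. For large $T$, Lemma \ref{l:speed} then applies with $T'=T^2$. We split $[T,T^2]$ into at most $C\log T$ intervals $[u,u']$, where $u=2^iT$ and $u'=\min(2u,T^2)$. By Cauchy--Schwarz, the bound $a\le2\rho$ and Lemma \ref{l:entropy},
\[
\int_u^{u'}\sqrt{a\delta}\le C\rho(u)\sqrt{u\log u}+C\sqrt{\rho(u)}\le\frac{Cc_0}{\log T}+Cu^{-1/4}.
\]
Summing gives $1/32\le Cc_0+CT^{-1/4}$. This is false when $c_0$ is small and $T$ is large.
\end{proof}

\subsection{Domain walls in the plane}\label{ss:geom}
From now on $d=2$. We identify a site with the unit square centred at it, and draw a wall as the common side of two squares. The word \emph{vertex} always refers to a vertex of these squares. Every vertex meets $0$, $2$ or $4$ walls.

\begin{definition}
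A vertex is a \emph{turn} if it meets a horizontal and a vertical wall, and a \emph{crossing} if it meets four walls. We denote by $\kappa(t)$ and $\chi(t)$ the probabilities that a given vertex is a turn and a crossing, respectively. A \emph{cap} of length $m$ is a straight segment of $m$ walls with no turn in its interior, together with a perpendicular wall at each endpoint, both on the same side of the segment.
\end{definition}

\begin{lemma}\label{l:caps}
A given cap of length $m$ is present with probability at most $3m^2\delta$. Moreover $\chi\le C\delta^{2/5}$.
\end{lemma}

\begin{proof}
Let $u_m$ be the probability in question. A cap of length $m$ borders a row of $m$ squares on three sides, so $u_1\le D$. If $m\ge2$, the last square $x$ of the row either has three walls or is a corner. In the second case, flipping $x$ produces a cap of length $m-1$. By \eqref{e:transfer},
\[
\sqrt{u_m}\le\sqrt{u_{m-1}}+\sqrt{2\calE}+\sqrt D\le\sqrt{u_{m-1}}+\sqrt{3\delta},
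\]
which proves the first claim.

Fix an integer $\ell\ge1$ and follow the four straight arms of a crossing $v$. If one of them reaches a turn within $\ell$ steps, then $v$ is an endpoint of a cap of length at most $\ell$. This has probability at most $C\ell^3\delta$. Otherwise we call $v$ \emph{long}. Suppose that $v$ and $v'=v+(i,j)$ are long and $|i|,|j|\le\ell$. The vertex $v+(i,0)$ lies on a horizontal arm of $v$ and on a vertical arm of $v'$, so it is a turn. It must then equal both $v$ and $v'$. Long crossings therefore have density at most $\ell^{-2}$, and $\chi\le\ell^{-2}+C\ell^3\delta$. We conclude by optimizing over $\ell$.
\end{proof}

\section{Main results}\label{s:main}

We first show that turns are rare when $\delta$ is small. The reason is that a piece of wall is then almost uniformly distributed among the monotone paths with the same endpoints. If it has many turns it fluctuates widely, and no other wall can lie in the region it explores.

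\begin{lemma}\label{l:turns}
For every $\gamma\in[0,1/2]$ and at every time, $\kappa+a\le C\delta^{1/55}$.
\end{lemma}

\begin{proof}
Put $\epsilon=\delta+\chi\le C\delta^{2/5}$, and let $\ell$ be an even integer larger than an absolute constant. A \emph{rising path} is a path of vertices $\pi=(\pi_0,\dots,\pi_\ell)$ whose steps go north or east. Let $W_\pi$ be the event that all its edges are walls and none of $\pi_1,\dots,\pi_{\ell-1}$ is a crossing. Following the walls from a common vertex shows that
\begin{equation}\label{e:disjoint}
W_\pi\cap W_{\pi'}=\emptyset\quad\text{if }\pi\ne\pi'\text{ and }\pi_i=\pi'_i\text{ for some }0<i<\ell .
\end{equation}
Fix a vertex $o$, and let $\Pi_k$ be the set of rising paths from $o$ with $k$ north steps. We write $\pi\sim\pi'$ if the two paths differ by exchanging two consecutive steps. The symmetric exclusion process on a segment of $\ell$ sites has spectral gap of order $\ell^{-2}$, uniformly in the number of particles (see \cite{Wilson}). Explicitly, every function $\phi$ on $\Pi_k$ with mean $\bar\phi$ satisfies
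\begin{equation}\label{e:gap}
\sum_{\pi\in\Pi_k}(\phi(\pi)-\bar\phi)^2\le C\ell^2\sum_{\pi\sim\pi'}(\phi(\pi)-\phi(\pi'))^2 .
\end{equation}

\emph{Step 1: equidistribution.} We consider two choices of events $(E_\pi)_{\pi\in\Pi_k}$. The first is $E_\pi=W_\pi$. For the second we fix a vertex $z$, and set $E_\pi=W_\pi\cap\{z\text{ meets a wall}\}$ if $z\notin\pi$ and $E_\pi=\emptyset$ if $z\in\pi$. We claim that in both cases every non-empty $P\subset\Pi_k$ satisfies
\begin{equation}\label{e:equi}
\sum_{\pi\in\Pi_k}\mu(E_\pi)\le C\,\frac{|\Pi_k|}{|P|}\Bigl(\sum_{\pi\in P}\mu(E_\pi)+\ell^4\epsilon\Bigr).
\end{equation}

Fix a square $x$ with north-west vertex $v$ and south-east vertex $v'$. Consider the pairs $\pi\sim\pi'$ that differ around $x$, with $v\in\pi$ and $v'\in\pi'$. As the pair varies, the events $E_\pi$ are disjoint by \eqref{e:disjoint}, and so are the events $E_{\pi'}$. Let $G$ be the event that the walls of $x$ are exactly its west and north sides, $v$ is not a crossing, and $v'$ meets no wall. Then
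\[
(E_\pi\cap G)^x=E_{\pi'}\cap G^x .
\]
Indeed, on $G$ the flip moves the path from $v$ to $v'$ and preserves the number of walls at every other vertex. For the second choice of events, both sides are empty if $z\in\pi\cup\pi'$.

On $E_\pi\setminus G$, either $w_x\ge3$, or $x$ is a corner whose flip creates a crossing at $v'$. By \eqref{e:transfer}, these two possibilities have total probability at most $D+(\sqrt\chi+\sqrt{2\calE})^2\le C\epsilon$. The same argument applies to $E_{\pi'}\setminus G^x$. Put $\phi(\pi)=\sqrt{\mu(E_\pi)}$. Applying \eqref{e:transfer} to the events $E_\pi\cap G$, we find that the sum of $(\phi(\pi)-\phi(\pi'))^2$ over our pairs is at most $C\epsilon$.

At most $\ell^2$ squares $x$ occur, so the left side of \eqref{e:gap} is at most $C\ell^4\epsilon$. Therefore
\[
\sum_{\Pi_k}\phi^2\le|\Pi_k|\bar\phi^2+C\ell^4\epsilon\qquad\text{and}\qquad|P|\bar\phi^2\le2\sum_P\phi^2+C\ell^4\epsilon,
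\]
which proves \eqref{e:equi}.

\emph{Step 2: rough walls are sparse.} Call $k$ \emph{rough} if $\min(k,\ell-k)\ge\ell^{2/3}$, and fix such a $k$. A uniform path in $\Pi_k$ has $i$ north steps in its first half with probability
\[
\binom ki\binom{\ell-k}{\ell/2-i}\Big/\binom\ell{\ell/2}\le C\sqrt{\frac{\ell}{k(\ell-k)}}\le C\ell^{-1/3},
\]
and this distribution is unimodal. Let $Z$ be the set of vertices that are the midpoint $\pi_{\ell/2}$ with probability at least $1/(2\ell)$. The midpoint lies in $Z$ with probability at least $1/2$. Hence $Z$ consists of at least $2r+1$ consecutive vertices on a line of slope $-1$, where $r\ge\ell^{1/3}/C$ is an integer not depending on $k$. A rising path from $o$ meets this line only at its midpoint.

Call a vertex $v$ \emph{exposed} if it meets a wall and, for one of the two signs, none of the vertices $v\pm i(1,-1)$ with $1\le i\le r$ meets a wall. By translation invariance, a given vertex is exposed with probability at most $2/r$.

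For $z\in Z$, we apply \eqref{e:equi} to the second choice of events, with $P$ the set of paths through $z$. This gives
\[
\sum_{\pi\in\Pi_k,\ z\notin\pi}\mu\bigl(W_\pi,\ z\text{ meets a wall}\bigr)\le C\ell^5\epsilon .
\]
If $W_\pi$ occurs and $\pi_{\ell/2}\in Z$ is not exposed, then some $z\in Z\setminus\pi$ meets a wall. Now we apply \eqref{e:equi} to the first choice of events, with $P=\{\pi:\pi_{\ell/2}\in Z\}$, and get
\[
\sum_{\pi\in\Pi_k}\mu(W_\pi)\le C\sum_{\pi\in\Pi_k}\mu\bigl(W_\pi,\ \pi_{\ell/2}\text{ is exposed}\bigr)+C\ell^6\epsilon .
\]
We sum over rough $k$, and on the right we translate each path so that its midpoint is $o$. The events become disjoint by \eqref{e:disjoint}. Thus
\begin{equation}\label{e:rough}
\sum_{k\text{ rough}}\ \sum_{\pi\in\Pi_k}\mu(W_\pi)\le C\ell^{-1/3}+C\ell^7\epsilon .
\end{equation}

\emph{Step 3: counting turns.} A path $\pi\in\Pi_k$ changes direction $\tau(\pi)\le2\min(k,\ell-k)$ times. By \eqref{e:disjoint} with $i=1$, at most two of the events $W_\pi$ with $\pi_0=o$ occur at once. Together with \eqref{e:rough}, this yields
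\begin{equation}\label{e:tau}
\sum_{k=0}^\ell\sum_{\pi\in\Pi_k}\tau(\pi)\mu(W_\pi)\le C\ell^{2/3}+C\ell^8\epsilon .
\end{equation}
By Lemma \ref{l:caps}, outside an event of probability $C\ell^5\epsilon$, no vertex within distance $\ell$ of $o$ is a crossing or an endpoint of a cap of length at most $2\ell$. Suppose that this holds and that $o$ is a turn. Follow the walls for $\ell$ steps on each side of $o$. The resulting walk cannot use two opposite directions, since it would then contain a cap. It is therefore rising, up to reversal and reflection.

So, for each $0<i<\ell$, there is a rising path or a mirror image of one that changes direction at $\pi_i=o$ and for which $W_\pi$ occurs. By invariance, $(\ell-1)(\kappa-C\ell^5\epsilon)$ is at most twice the left side of \eqref{e:tau}. Consequently
\[
\kappa\le C\ell^{-1/3}+C\ell^7\delta^{2/5}.
\]
Optimizing over $\ell$, which is then of order $\delta^{-3/55}$, gives $\kappa\le C\delta^{1/55}$.

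\emph{Step 4: the flip rate.} A square that can flip and has no turn among its vertices is a neck whose two walls continue straight. Flipping it gives the next square of the strip at least three walls. By \eqref{e:transfer}, each of the two orientations of such necks contributes at most $2\gamma D+2\calE$ to $a$. Hence $a\le4\kappa+4\delta\le C\delta^{1/55}$.
\end{proof}

\begin{theorem}\label{t:flips}
Let $d=2$, $\gamma\in[0,1/2]$ and $p\in(0,1)$. For all $T\ge2$,
\[
\mE\,\calN_T+\int_0^T\kappa(t)\,dt\le CT^{54/55}(\log T)^{1/55}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{l:entropy} and Jensen's inequality give
\begin{equation}\label{e:jensen}
\int_0^T\delta(t)^\beta dt\le CT\Bigl(\frac{\log T}T\Bigr)^\beta\qquad\text{for }0<\beta\le1 .
\end{equation}
We take $\beta=1/55$ and apply Lemma \ref{l:turns}.
\end{proof}

\begin{remark}
For the usual dynamics with $p=1/2$, the argument of \cite{CDN} now works on a polynomial scale. Outside a subset of $[T,2T]$ of measure $O(\sqrt T\log T)$ we have $\delta(t)\le t^{-1/2}$. At such times, a square of side $\lfloor t^{1/250}\rfloor$ contains no turn with probability $1-o(1)$, and then all its rows or all its columns are constant. In that case it has a row of $+1$ or a column of $-1$. By symmetry and Harris' inequality \cite{Harris}, it has both a row and a column of $+1$ with probability at least $1/4-o(1)$. Hence it is monochromatic with probability at least $1/2-o(1)$.
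\end{remark}

It remains to exclude stripes. By a \emph{field} we mean a family of integrable random variables $f=(f(x))_{x\in\Z^2}$ that is a translation-covariant function of the process. We write
\[
\|f\|=\mE|f(0)|,\qquad\nabla_if(x)=f(x+e_i)-f(x),\qquad A_hf(x)=\frac1{h^2}\sum_{y\in\{0,\dots,h-1\}^2}f(x+y),
\]
where $h$ is a positive integer. These operators commute. Moreover $\|A_hf\|\le\|f\|$ and $\|\nabla_iA_hf\|\le2\|f\|/h$. The fields of horizontal and of vertical walls are
\[
H_t(x)=\mathbf 1\{\sigma_t(x)\ne\sigma_t(x+e_2)\},\qquad V_t(x)=\mathbf 1\{\sigma_t(x)\ne\sigma_t(x+e_1)\}.
\]
Both have mean $\rho(t)$. Put $j_t(x)=H_t(x-e_2)-H_t(x)$ if $x$ is a corner, and $j_t(x)=0$ otherwise. This is the vertical displacement of the horizontal wall of a corner when the corner flips. Finally, let
\[
\Phi(t,h)=\delta(t)^{1/110}\Bigl(\sqrt{\delta(t)}+\frac1h\Bigr).
\]

\begin{lemma}\label{l:current}
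For all $t$ and $h$, we have $\|A_hj_t\|\le C\Phi(t,h)$.
\end{lemma}

\begin{proof}
Let $J=A_hj(0)$, let $\lambda>0$, and let $G$ be $J/\lambda$ truncated to $[-1,1]$. Then $|J|\le\lambda+JG$. A flip at $x$ changes the sign of $j(x)$, and changes $G$ by at most $10/(\lambda h^2)$. Summing over the configurations $\eta$ of a large box and using \eqref{e:CS}, we obtain
\begin{align*}
\mE[j(x)G]&=\frac12\sum_\eta j(x)\bigl(\mu(\eta)-\mu(\eta^x)\bigr)G(\eta)+\frac12\sum_\eta j(x)\,\mu(\eta^x)\bigl(G(\eta)-G(\eta^x)\bigr)\\
&\le2\sqrt{a\calE}+\frac{10a}{\lambda h^2},
\end{align*}
where $j(x)$ is evaluated at $\eta$. We average over $x$ and take $\lambda=\sqrt a/h$. This gives $\mE|J|\le C\sqrt a\,(\sqrt\delta+1/h)$, and Lemma \ref{l:turns} completes the proof.
\end{proof}

Call a time $t\ge2$ \emph{good} if $\delta(t)\le C_1(\log t)/t$. By Lemma \ref{l:entropy}, we can fix the absolute constant $C_1$ so that every interval $[u,2u]$ with $u\ge2$ contains a good time. The next two lemmas say that walls are long and that they move slowly.

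\begin{lemma}\label{l:straight}
If $t$ is good and $1\le h\le\sqrt t$, then $\kappa(t)\le Ct^{-1/120}$ and
\[
\|\nabla_1A_hH_t\|=\|\nabla_2A_hV_t\|\le Ct^{-1/120}/h .
\]
\end{lemma}

\begin{proof}
The bound on $\kappa$ follows from Lemma \ref{l:turns}, and the equality holds by symmetry. Let $q_{NE}(x)=H(x)V(x)$ be the indicator that the north and east sides of $x$ are walls, and define $q_{NW}$, $q_{SE}$, $q_{SW}$ likewise. Each of these fields has norm at most $\kappa$. We have
\begin{equation}\label{e:cell}
(q_{SE}+q_{SW}-q_{NE}-q_{NW})(x)=\bigl(H(x-e_2)-H(x)\bigr)\bigl(V(x)+V(x-e_1)\bigr).
\end{equation}
The right side equals $j(x)$ unless $w_x=3$, so it differs from $j$ by at most $2D$ in norm.

The north-east vertex of $x$ meets an even number of walls. So if $V(x+e_2)\ne V(x)$, then $H(x)+H(x+e_1)=1$. Hence
\begin{align*}
\nabla_2V(x)&=\bigl(V(x+e_2)-V(x)\bigr)\bigl(H(x)+H(x+e_1)\bigr)\\
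&=q_{SE}(x+e_2)+q_{SW}(x+e_1+e_2)-q_{NE}(x)-q_{NW}(x+e_1).
\end{align*}
These are the terms on the left of \eqref{e:cell}, up to translations by at most two steps. Therefore
\[
\|\nabla_2A_hV\|\le\|A_hj\|+2D+8\kappa/h\le C\Phi(t,h).
\]
Under our hypotheses, $h\Phi(t,h)\le C((\log t)/t)^{1/110}\sqrt{\log t}\le Ct^{-1/120}$.
\end{proof}

\begin{lemma}\label{l:slow}
Let $\gamma=0$. If $0\le s\le t$, $t\ge2$ and $h\ge\sqrt{t/2}$, then
\[
\bigl\|(A_h^2H_t-A_h^2H_s)^+\bigr\|\le Ct^{-1/120}.
\]
\end{lemma}

\begin{proof}
Since necks do not flip, a square $x$ that flips has one or two horizontal walls. In the first case the wall moves to the opposite side of $x$, and in the second both walls disappear. Let $Q(x)$ be the sum, over the flips of $x$ during $(s,t]$, of the value of $H(x-e_2)-H(x)$ just before the flip. Then
\begin{equation}\label{e:balance}
H_t-H_s\le-\nabla_2Q .
\end{equation}
So the norm in the statement is at most $2\|A_hQ\|/h$. We write
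\[
Q(x)=\int_s^tc(x,\sigma_u)\bigl(H_u(x-e_2)-H_u(x)\bigr)\,du+Y(x).
\]
The martingale increments $Y(x)$ have variance at most $t$. They are orthogonal, because distinct sites never flip simultaneously. Hence $\|A_hY\|\le\sqrt t/h$. The integrand equals $j_u(x)/2$ unless $w_x=3$. By Lemma \ref{l:current} and \eqref{e:jensen},
\[
\frac{\|A_hQ\|}h\le\frac Ch\int_0^t\Phi(u,h)\,du+\frac{\sqrt t}{h^2}\le C\Bigl(\frac{\log t}t\Bigr)^{1/110}\sqrt{\log t}+\frac2{\sqrt t}\le Ct^{-1/120}.\qedhere
\]
\end{proof}

We also need a robust substitute for the minimum of a field along a segment.

\begin{definition}
Let $m,n$ be positive integers and let $f$ be a field with values in $[0,1]$. For $i=1,2$, the \emph{lower average} $M^i_{m,n}f(x)$ is the mean of the $m$ smallest of the numbers $f(x+le_i)$, $|l|\le mn$.
\end{definition}

\begin{lemma}\label{l:lower}
Write $M=M^i_{m,n}$. For all fields $f,F$ with values in $[0,1]$:
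\begin{itemize}
\item[(a)] $|\nabla_iMf|\le1/m$;
\item[(b)] $\mP\bigl(Mf(0)>f(0)\bigr)\le1/n$;
\item[(c)] $\|(F-Mf)^+\|\le3n\bigl(\|(F-f)^+\|+mn\|\nabla_iF\|\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Shifting the window by one step replaces one number by another. This changes the sum of the $m$ smallest by at most $1$, which gives (a).

Let $I$ consist of $mn$ consecutive sites in direction $e_i$, and let $y$ be the $m$-th smallest value of $f$ on $I$. The window of any $x\in I$ contains $I$, so $Mf(x)\le y$. Thus $Mf(x)>f(x)$ at fewer than $m$ sites of $I$, and (b) follows by translation invariance.

Finally,
\[
F(0)-Mf(0)\le\frac1m\sum_{|l|\le mn}\Bigl(|F(0)-F(le_i)|+(F-f)^+(le_i)\Bigr).
\]
The right side is non-negative, and taking expectations gives (c).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
There are absolute constants $C$ and $\alpha>0$ such that the corner dynamics on $\Z^2$ satisfies
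\[
\rho(t)\le Ct^{-\alpha}\qquad\text{for all }t\ge1\text{ and all }p\in(0,1).
\]
\end{theorem}

\begin{proof}
Let $K=600$, let $n$ be a large integer, and put $N=n^{K+2}$. For $0\le k\le K$ we set
\[
h_k=N^k,\qquad m_k=N^2h_k,\qquad u_k=\max(N^K,h_k^2),\qquad B_k=A_{h_k}^2 .
\]
Choose a good time $t_k\in[u_k,2u_k]$, making the same choice whenever the values of $u_k$ coincide. The field $F_k=B_kH_{t_k}$ is the density of horizontal walls at time $t_k$ and scale $h_k$. Since $t_k^{-1/120}\le N^{-5}$, Lemma \ref{l:straight} gives
\begin{equation}\label{e:S}
\|\nabla_1F_k\|\le CN^{-5}/h_k,\qquad\kappa(t_0)\le CN^{-5}.
\end{equation}
We also have, for $1\le k\le K$,
\begin{equation}\label{e:T}
\|(F_k-B_kF_{k-1})^+\|\le C/N .
\end{equation}
Indeed, either $t_k=t_{k-1}$, or $t_{k-1}<t_k\le2h_k^2$ and Lemma \ref{l:slow} applies. In both cases $\|(F_k-B_kH_{t_{k-1}})^+\|\le CN^{-5}$. Moreover $B_{k-1}$ is an average of translations by at most $4h_{k-1}$ steps, so $\|B_kH_{t_{k-1}}-B_kF_{k-1}\|\le8/N$.

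We now define the dominating fields. They have values in $[0,1]$ and depend only on the configuration at time $t_0$:
\[
f_0=H_{t_0},\quad g_0=V_{t_0},\qquad f_k=M^1_{m_k,n}B_kf_{k-1},\quad g_k=M^2_{m_k,n}B_kg_{k-1}.
\]

\emph{Step 1: $f_k$ almost dominates $F_k$.} Let $\varepsilon_k=\|(F_k-f_k)^+\|$, so that $\varepsilon_0=0$. By \eqref{e:T}, we have $\|(F_k-B_kf_{k-1})^+\|\le\varepsilon_{k-1}+C/N$. Lemma \ref{l:lower}(c) and \eqref{e:S} then give
\[
\varepsilon_k\le3n\bigl(\varepsilon_{k-1}+C/N+CnN^{-3}\bigr).
\]
As $K$ is an absolute constant, it follows that
\begin{equation}\label{e:dom}
\varepsilon_K\le Cn^K/N=Cn^{-2}.
\end{equation}

\emph{Step 2: $f_k$ and $g_k$ almost exclude each other.} For fields $f,g$ with values in $[0,1]$ and $z=(z_1,z_2)$, translation invariance gives
\begin{equation}\label{e:divcurl}
\mE[f(0)g(z)]=\mE[f(-z_1e_1)g(z_2e_2)]\le\mE[f(0)g(0)]+|z_1|\,\|\nabla_1f\|+|z_2|\,\|\nabla_2g\| .
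\end{equation}
Let $\omega_k=\mE[f_k(0)g_k(0)]$, so that $\omega_0\le\kappa(t_0)$. For $1\le k\le K$, both $\|\nabla_1f_{k-1}\|$ and $\|\nabla_2g_{k-1}\|$ are at most $1/(Nh_k)$. This follows from Lemma \ref{l:lower}(a) if $k\ge2$, and from Lemma \ref{l:straight} with $h=1$ if $k=1$.

The quantity $\mE[B_kf_{k-1}(0)\,B_kg_{k-1}(0)]$ is an average of terms $\mE[f_{k-1}(0)g_{k-1}(z)]$ with $|z_1|,|z_2|\le2h_k$. By \eqref{e:divcurl} it is at most $\omega_{k-1}+4/N$. Lemma \ref{l:lower}(b) now yields $\omega_k\le\omega_{k-1}+4/N+2/n$. Hence $\omega_K\le C/n$.

Put $\theta=n^{-1/3}$. By Markov's inequality, $f_K(0)$ and $g_K(0)$ both exceed $\theta$ with probability at most $Cn^{-1/3}$. They have the same law, by reflection in the diagonal. So, for large $n$,
\begin{equation}\label{e:half}
\mP\bigl(f_K(0)>\theta\bigr)\le2/3 .
\end{equation}

\emph{Step 3: independence.} Let $x_i=iN^{K+3}e_1$ for $1\le i\le n$. The variable $f_K(x_i)$ is a function of the spins at time $t_0\le2N^K$ within distance $CnN^{K+2}$ of $x_i$. Replace each of these spins $\sigma_{t_0}(y)$ by $\sigma_{t_0}^{(r)}(y)$, with $r=N^{K+1}$. For large $n$ the resulting $n$ variables are independent, since they depend on the randomness in disjoint regions. By \eqref{e:local}, they all agree with the original ones outside an event of probability at most $1/n$. With \eqref{e:half}, this gives
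\begin{equation}\label{e:min}
\mE\min_{i\le n}f_K(x_i)\le\theta+(2/3+1/n)^n+1/n\le Cn^{-1/3}.
\end{equation}

Finally, we have the pointwise bound
\[
F_K(0)\le\min_{i\le n}f_K(x_i)+\sum_{i=1}^n\Bigl(|F_K(0)-F_K(x_i)|+(F_K-f_K)^+(x_i)\Bigr).
\]
Taking expectations and using \eqref{e:S}, \eqref{e:dom} and \eqref{e:min}, we get
\[
\rho(t_K)=\mE F_K(0)\le Cn^{-1/3}+Cn^2N^{-2}+C/n\le Cn^{-1/3}.
\]
This holds for all large $n$. Since $t_K\le2n^{2K(K+2)}$ and $\rho$ is non-increasing, the theorem follows with $\alpha=1/(6K(K+2))$.
\end{proof}

\section{Quantitative non-fixation and conclusions}\label{s:concl}

At the symmetric density, the previous results combine as follows.

\begin{theorem}\label{t:typeI}
Consider the corner dynamics on $\Z^2$ with $p=1/2$, and let $\alpha$ be as in Theorem \ref{t:main}. The model is of type $\I$, and for all large $t$:
\begin{itemize}
\item[(a)] $1/(264t)\le\rho(t)\le Ct^{-\alpha}$;
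\item[(b)] on a given square of side at most $t^{\alpha/3}$, each of the two constant configurations has probability at least $1/2-Ct^{-\alpha/3}$;
\item[(c)] $t^{\alpha^2/3}\le\mE\,\calN_t\le t^{55/56}$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that the origin fixates with positive probability. By spin-flip symmetry and translation ergodicity, there is a site $z$ such that, with positive probability, $0$ and $z$ fixate at opposite values. This contradicts $\mP(\sigma_t(0)\ne\sigma_t(z))\le(|z_1|+|z_2|)\rho(t)\to0$. So the model is of type $\I$.

Item (a) follows from Lemma \ref{l:speed} and Theorem \ref{t:main}, and (b) from a union bound and symmetry. The upper bound in (c) follows from Theorem \ref{t:flips}. For the lower bound, put $s=t^{\alpha/2}$. Then $\rho(t)\le1/(264s)$ for large $t$. By Lemma \ref{l:speed}, Cauchy--Schwarz and Lemma \ref{l:entropy},
\[
32^{-2}\le\mE\,\calN_t\int_s^t\delta\le C\,t^{-\alpha^2/2}(\log t)\,\mE\,\calN_t.\qedhere
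\]
\end{proof}

\begin{remark}\label{r:necks}
In the proof of Theorem \ref{t:main}, the hypothesis $\gamma=0$ was used only in \eqref{e:balance}. A neck flip can replace two vertical walls by two horizontal ones. For general $\gamma$, the bound of Lemma \ref{l:slow} therefore acquires the extra term $2\nu(s)$, where $\nu(s)$ is the expected number of neck flips at the origin after time $s$. If $\nu(s)=O(s^{-\beta})$ for some $\beta>0$, the proof goes through with any even $K\ge\max(600,5/\beta)$, and $\rho$ decays as a power of $t$. We have not been able to prove this hypothesis for the usual dynamics. Our estimates do not rule out that a region of thin vertical stripes turns into horizontal stripes at a late time.
\end{remark}

By Theorem \ref{t:lower}, no exponent larger than $1/2$ is possible in Theorem \ref{t:main}. We have not optimized $\alpha$, and we do not expect this method to reach $1/2$, since it needs turns to be much rarer than walls. Our arguments also leave open whether the model on $\Z^d$ is of type $\I$ for $d\ge3$, and whether it fixates for every $p\ne1/2$ when $d\ge2$.

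\end{document}
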